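\documentclass[11pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\pf}{\noindent{\em Proof: }}
\newcommand{\epf}{\hfill\hbox{\rule{3pt}{6pt}}\par\medskip}

\begin{document}

\title{A short proof of the valency bound for distance-regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
In this paper, we give a short proof of the following theorem of Koolen and Qiao \cite[Thm 1.1]{KQ15}, which is the valency bound of their article \cite{QK18}. (Terminology is recalled in Section 2.)

\begin{theorem}\label{valbound}
Fix an integer $D \geq 2$ and a real number $\alpha$ with $0<\alpha<1$. Then only finitely many coconnected non-bipartite distance-regular graphs of diameter $D$ satisfy $\theta_{\min} \leq -\alpha k$, where $k\geq 2$ is the valency and $\theta_{\min}$ is the smallest eigenvalue.
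\end{theorem}

{\bf Remarks.} (i) Following \cite{KQ15}, we bound the multiplicity $m$ of $\theta_{\min}$ by Biggs' formula, and then use Godsil's result \cite{G88} that $k$ is bounded in terms of $m$. We include a proof of the version of Godsil's result that we need, so that only the textbook facts in Lemma \ref{facts} are quoted.

(ii) The simplification is in the bound on $m$. Let $u_0,\ldots,u_D$ be the standard sequence of $\theta_{\min}$. Koolen and Qiao select a cut-off index by comparing each $c_i$ with a threshold $(\alpha/2)^{i+1}k$. They estimate $|u_i|$ up to that index, and then, distinguishing cases, compare the number of vertices with the largest $k_i$ up to that index. We observe that {\em no} term of the standard sequence is small, because the ratios $t_i=-u_{i-1}/u_i$ satisfy
$$\alpha t_{i+1} \leq 2t_i+1.$$
This removes the thresholds, the cut-off, the cases and the comparison of the $k_i$.

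(iii) The inequality $m\leq \max_i u_i^{-2}$, by which we conclude, already occurs in the proof of \cite[Prop. 6.3]{KQ15}. There $a_1=1$ and $\theta_{\min}=-k/2$, so that the $u_i$ are known exactly. Lower bounds on the first few $|u_i|$, under upper bounds on the $c_i$, were also used by Qiao, Jing and Koolen \cite{QJK19}.

(iv) The classification for $\alpha=1/2$ and small diameter in \cite[Thm 1.2]{KQ15} is a separate result, based on its own numerical bounds and on a computer search. We do not reprove it.

\medskip
The argument of \cite{KQ15} yields the explicit estimate $m\leq (D+1)(2/\alpha)^{e}$ with $e=D+\lfloor (D+1)^2/4\rfloor$. By a second short argument we lower this exponent to $2D$. This is not needed for Theorem \ref{valbound}.

\begin{theorem}\label{explicit}
If $\theta$ is a negative eigenvalue of a distance-regular graph of valency $k$ and diameter $D\geq 2$, then its multiplicity is at most $(D+1)(2k/\theta)^{2D}$. In particular, the graphs in Theorem \ref{valbound} satisfy
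$$k\leq (D+1)^2(2/\alpha)^{4D}.$$
\end{theorem}

{\bf Remark.} The exponent has to grow linearly with $D$. Indeed, for a prime power $r$, the dual polar graph $^2A_{2D-1}(r)$ has valency $k=r(r^{2D}-1)/(r^2-1)$ and smallest eigenvalue $-k/r$ (see \cite[Sect. 9.4]{bcn}). Thus $k>(1/\alpha)^{2D-1}$ with $\alpha=1/r$.

\medskip
Section 2 contains the definitions and the known results that we use. Theorem \ref{valbound} is proved in Section 3 and Theorem \ref{explicit} in Section 4. We end with two open problems.

\section{Preliminaries and definitions}
Graphs are finite and simple, and our general reference is \cite{bcn}. A graph is {\em coconnected} when it has a connected complement; such a graph is not complete multipartite. Let $\Gamma$ be a connected graph with $n$ vertices and diameter $D$. Write $d(x,y)$ for the distance between $x$ and $y$, and put $\Gamma_i(x):=\{y \mid d(x,y)=i\}$. We call $\Gamma$ {\em distance-regular} if the numbers $c_i$, $a_i$, $b_i$ of neighbours that a vertex $y\in\Gamma_i(x)$ has in $\Gamma_{i-1}(x)$, $\Gamma_i(x)$, $\Gamma_{i+1}(x)$, respectively, depend only on $i$. In that case $\Gamma$ is regular of valency $k=b_0=c_i+a_i+b_i$, and $c_0=a_0=b_D=0$. Counting edges shows that the numbers $k_i:=|\Gamma_i(x)|$ satisfy
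\begin{equation}\label{ki}
k_0=1, \qquad k_ib_i=k_{i+1}c_{i+1} \quad (0\leq i<D).
\end{equation}

The {\em eigenvalues} of $\Gamma$ are those of its adjacency matrix. They lie in $[-k,k]$. The {\em standard sequence} $u_0,\ldots,u_D$ of an eigenvalue $\theta$ is the solution with $u_0=1$ of
\begin{equation}\label{rec}
c_iu_{i-1}+a_iu_i+b_iu_{i+1}=\theta u_i \qquad (0\leq i\leq D),
\end{equation}
where $u_{-1}=u_{D+1}=0$. In particular $u_1=\theta/k$.

\begin{lemma}\label{facts}
Let $\Gamma$ be a distance-regular graph with $n$ vertices and diameter $D$, and let $\theta$ be an eigenvalue with multiplicity $m$ and standard sequence $u_0,\ldots,u_D$.
\begin{enumerate}
\item[(i)] {\em (\cite[Prop. 4.1.6]{bcn})} We have $c_0\leq c_1\leq\cdots\leq c_D$.
\item[(ii)] {\em (\cite[Cor. 4.1.2]{bcn})} If $\theta=\theta_{\min}$, then $(-1)^iu_i>0$ for $0\leq i\leq D$.
\item[(iii)] {\em (Biggs' formula, \cite[Thm 4.1.4]{bcn})} We have $\sum_{i=0}^D k_iu_i^2=n/m$.
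\item[(iv)] {\em (\cite[Prop. 4.4.1]{bcn})} There is a map $x\mapsto\overline{x}$ from the vertices to unit vectors of ${\bf R}^m$ such that $\langle\overline{x},\overline{y}\rangle=u_{d(x,y)}$ for all $x,y$.
\end{enumerate}
\end{lemma}

The next lemma is a slightly weaker form of a result of Godsil \cite{G88}, see also \cite[Thm 5.3.2]{bcn}. The second half of its proof is the usual polynomial argument for two-distance sets (cf. \cite{K76,DGS77}).

\begin{lemma}\label{godsil}
Let $\Gamma$ be a distance-regular graph of valency $k$ and diameter $D\geq2$ that is neither bipartite nor complete multipartite. If $\theta\neq k$ is an eigenvalue with multiplicity $m$, then $k\leq\binom{m+2}{2}$.
\end{lemma}
\pf
Consider the map of Lemma \ref{facts}(iv). Adjacent vertices have different images, since $u_1=\theta/k\neq1$.

Suppose that $u_2=1$, so that vertices at distance 2 have the same image. If $D=2$, then two vertices are adjacent exactly when their images differ, and $\Gamma$ is complete multipartite. So $D\geq3$, and there is a path $x_0x_1x_2x_3$ with $d(x_0,x_3)=3$. A common neighbour $z$ of $x_1$ and $x_2$ would satisfy $d(z,x_0)\leq 2$ and $\overline{z}\neq\overline{x_2}=\overline{x_0}$. It would therefore be adjacent to $x_0$, and by symmetry to $x_3$, which is impossible. Hence $a_1=0$. Now the ends of any walk of length two, and thus of any walk of even length, have the same image. So $\Gamma$ has no odd cycle, a contradiction. Therefore $u_2\neq1$.

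Fix a vertex $x$, and for $y\in\Gamma_1(x)$ define a polynomial on ${\bf R}^m$ by
$$f_y(v):=(\langle\overline{y},v\rangle-u_1)(\langle\overline{y},v\rangle-u_2).$$
For $y,z\in\Gamma_1(x)$ we have $f_y(\overline{z})\neq0$ if and only if $y=z$. So these $k$ polynomials are linearly independent. They lie in the space of polynomials of degree at most 2 in $m$ variables, which has dimension $\binom{m+2}{2}$.
\epf

\section{Proof of Theorem 1.1}
We first bound every term of the standard sequence of $\theta_{\min}$ away from zero.

\begin{prop}\label{cosines}
Let $0<\alpha<1$, and let $\Gamma$ be a distance-regular graph of valency $k$ and diameter $D\geq 2$ with $\theta_{\min}\leq-\alpha k$. Then the standard sequence of $\theta_{\min}$ satisfies
$$|u_i|\geq(\alpha/3)^{i(i+1)/2} \qquad (0\leq i\leq D).$$
\end{prop}
\pf
Put $t_i:=-u_{i-1}/u_i$ for $0\leq i\leq D$. By Lemma \ref{facts}(ii) these numbers are defined, with $t_0=0$ and $t_1,\ldots,t_D>0$. Dividing (\ref{rec}) by $u_i$ gives
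\begin{equation}\label{ratio}
c_it_i+\frac{b_i}{t_{i+1}}=a_i-\theta_{\min} \qquad (0\leq i\leq D),
\end{equation}
where the fraction is omitted for $i=D$. The right-hand side lies between $\alpha k$ and $2k$. The upper bound shows that $c_it_i\leq2k$ for $0\leq i\leq D$. For $i<D$, multiply (\ref{ratio}) by $t_{i+1}$ and use the lower bound and $c_i\leq c_{i+1}$ to get
$$\alpha k\,t_{i+1}\ \leq\ c_it_{i+1}t_i+b_i\ \leq\ (c_{i+1}t_{i+1})\,t_i+k\ \leq\ 2k\,t_i+k.$$
Thus $t_{i+1}\leq(2t_i+1)/\alpha$, and $t_i\leq(3/\alpha)^i$ by induction. Since $1/|u_i|=t_1t_2\cdots t_i$, the proposition follows.
\epf

\noindent{\bf Proof of Theorem \ref{valbound}:}
Let $\Gamma$ be a graph as in the theorem, and let $m$ be the multiplicity of $\theta_{\min}$. Biggs' formula and Proposition \ref{cosines} give
$$m=\frac{\sum_{i=0}^Dk_i}{\sum_{i=0}^Dk_iu_i^2}\leq\max_{0\leq i\leq D}u_i^{-2}\leq(3/\alpha)^{D(D+1)}.$$
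By Lemma \ref{godsil}, the valency $k$ is then bounded in terms of $D$ and $\alpha$. So is the number of vertices, which is at most $1+k+\cdots+k^D$.
\epf

\section{Proof of Theorem 1.2}
For the better exponent we estimate the partial sums in Biggs' formula instead of the individual terms.

\medskip
\noindent{\bf Proof of Theorem \ref{explicit}:}
Let $\theta<0$ have multiplicity $m$ and standard sequence $u_0,\ldots,u_D$. Put $w_i:=k_iu_i^2$, $w_{-1}:=0$ and $S_j:=w_0+\cdots+w_j$. Then $S_0=1$, and $S_D=n/m$ by Biggs' formula.

Let $0\leq i<j\leq D$. By (\ref{ki}) and Lemma \ref{facts}(i), we have $k_ib_i^2=b_ic_{i+1}k_{i+1}\leq kc_jk_{i+1}$ and, if $i\geq1$, also $k_ic_i^2=b_{i-1}c_ik_{i-1}\leq kc_jk_{i-1}$. As $\theta$ is negative, $\theta^2\leq(\theta-a_i)^2$. So (\ref{rec}) yields
\begin{align*}
\theta^2w_i&\leq k_i(c_iu_{i-1}+b_iu_{i+1})^2\\
&\leq 2k_ic_i^2u_{i-1}^2+2k_ib_i^2u_{i+1}^2\leq2kc_j(w_{i-1}+w_{i+1}).
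\end{align*}
Summing over $i=0,\ldots,j-1$ gives $\theta^2S_{j-1}\leq4kc_jS_j$. Multiplying these inequalities for $j=1,\ldots,D$, we find
$$\theta^{2D}\leq(4k)^D\,c_1\cdots c_D\,\frac{n}{m}.$$
On the other hand, (\ref{ki}) shows that
$$c_1\cdots c_D\,n=\sum_{i=0}^D (b_0\cdots b_{i-1})(c_{i+1}\cdots c_D)\leq(D+1)k^D.$$
Hence $m\leq(D+1)(2k/\theta)^{2D}$.

For a graph as in Theorem \ref{valbound}, take $\theta=\theta_{\min}$. Then $m\leq M:=(D+1)(2/\alpha)^{2D}$. As $M\geq4$, Lemma \ref{godsil} gives $k\leq(M+1)(M+2)/2\leq M^2$.
\epf

\section{Open problems}
The estimates above suggest two problems.
\begin{enumerate}
\item For fixed $D$, find the infimum of the exponents $\gamma$ such that the graphs in Theorem \ref{valbound} satisfy $k=O(\alpha^{-\gamma})$ as $\alpha\to0$. By Theorem \ref{explicit} and the remark after it, the answer lies between $2D-1$ and $4D$.
\item Decide whether, for $\theta=\theta_{\min}$, the factor $(D+1)4^D$ in the bound $m\leq(D+1)4^D(k/\theta)^{2D}$ can be replaced by a polynomial in $D$.
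\end{enumerate}

\end{document}
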